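\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\im}{im}

\begin{document}

\title[Knaster's problem for almost orbits]{An elementary solution of Knaster's problem\\ for almost $(Z_p)^k$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev and Volovikov solved Knaster's problem for an orbit of a $p$-torus with one point removed, and for maps to the line or the plane. We give an elementary proof of their theorems in full generality. Equivariant cohomology, spectral sequences, characteristic classes and modular invariants are replaced by an induction on singular chains with coefficients in a finite field.
\end{abstract}

\maketitle

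\section{Introduction}

Knaster's problem~\cite{kna1947} is usually stated as a conjecture.

\begin{con}
\label{knaster}
For every continuous map $f: S^{d-1}\to\mathbb R^l$ and every set of $d-l+1$ points of $S^{d-1}$, some rotation moves this set to a set on which $f$ is constant.
\end{con}

The conjecture is false in general, even for $l=1$, see~\cite{kasha2003,hiri2005}. Positive results are known for symmetric sets. Orbits of $p$-tori were treated by Volovikov in~\cite{vol1992}, and orbits with one point removed by Karasev and Volovikov in~\cite{kv2010}. Here we give a simpler proof of the results of~\cite{kv2010}.

Throughout the paper $p$ is a prime, $q=p^k$, and $G=(Z_p)^k$ has unit $e$ and acts on $\mathbb R[G]$ by left multiplication. The unit sphere and the rotation group of a Euclidean space $W$ are written $S(W)$ and $SO(W)$.

\begin{defn}
Let $I[G]\subset\mathbb R[G]$ be the hyperplane of elements whose coefficients add up to zero.
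\end{defn}

\begin{thm}[Karasev, Volovikov]
\label{line}
Give $W=I[G]$ any $G$-invariant inner product. For every $x\in S(W)$ and every continuous $f:S(W)\to\mathbb R$ there is $\rho\in SO(W)$ such that $f(\rho gx)$ is the same for all $g\ne e$.
\end{thm}

\begin{thm}[Karasev, Volovikov]
\label{plane}
Let $q$ be odd, and give $W=\mathbb R[G]$ any $G$-invariant inner product. For every $x\in S(W)$ and every continuous $f:S(W)\to\mathbb R^2$ there is $\rho\in SO(W)$ such that $f(\rho gx)$ is the same for all $g\ne e$.
\end{thm}

We also prove the stronger forms of these theorems given in~\cite{kv2010}, see Theorem~\ref{general} below.

On spheres of much larger dimension such statements follow from the high connectivity of Stiefel manifolds, see~\cite{bk2012}. In the present dimensions the configuration space is $SO(W)$, which is not even simply connected. The proof in~\cite{kv2010}, the only one known to us, therefore studies the spectral sequence of the Borel construction of $SO(W)$. It relies on Borel's description of the transgressions~\cite{bor1953}, and on facts about the characteristic classes of $I[G]$ taken from~\cite{vol1992} and from the invariant theory of Dickson and M\`ui~\cite{dic1911,mui1975}.

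We need none of these results, and we do not need to know the homology of $SO(W)$. We regard $G$ as the additive group of the field $\mathbb F_q$. The multiplicative group of this field then acts on $SO(W)$ by conjugation, and this action is trivial on homology in the relevant dimensions. So a cycle that is an eigenvector with eigenvalue other than $1$ must be a boundary. This observation takes the place of connectivity in the classical proof of the Borsuk--Ulam theorem by chains. The prerequisites are the basic properties of singular homology and of fibrations, as in~\cite{hat2002}.

Several ingredients are borrowed. The test map in Section~\ref{reformulations} is that of~\cite{vol1992,kv2010}. The sequences of chains in Section~\ref{chains} come from Smith theory; for cyclic groups compare the ``generalized spheres'' of Hanke, Sanyal, Schultz and Ziegler~\cite{hssz2007}. Our operator $u$ corresponds to a shifted cyclic subgroup in the sense of Carlson~\cite{car1983}, and such subgroups were applied to group actions by Adem~\cite{adem1988}. Weights of $\mathbb F_q^*$ were used to prove vanishing of group cohomology by Quillen~\cite{qui1972}. What appears to be new is the combination of these ideas in Sections~\ref{weights} and~\ref{proof}.

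\section{Smith sequences in $G$-spaces}
\label{chains}

In this section $q>2$. Put $F=\mathbb F_q$ and label the elements of $G$ as $g_b$ $(b\in F)$ so that $g_bg_{b'}=g_{b+b'}$. All chains and homology groups have coefficients in $F$, so the group algebra $F[G]$ acts on the chains of any $G$-space. Recall that
\begin{equation}
\label{powersum}
\sum_{b\in F^*}b^n=\begin{cases}-1,&\text{if $q-1$ divides $n$,}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Consider the element
$$
u=\sum_{b\in F^*}b^{-1}g_b\in F[G].
$$
Its coefficients add up to zero by~(\ref{powersum}), and therefore $u^p=\bigl(\sum_b b^{-1}\bigr)^p e=0$.

\begin{lem}
\label{free}
For every proper subgroup $H\subset G$ the module $F[G/H]$ is free over $F[u]/(u^p)$. In particular, $\ker u^a=\im u^{p-a}$ on this module for $0<a<p$.
\end{lem}

\begin{proof}
Choose a basis $h_1,\ldots,h_r$ of $G/H$ over $\mathbb F_p$ and put $y_i=h_i-1$, so that
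$$
F[G/H]=F[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p).
$$
The image of $g_b$ in this algebra is $\prod_i(1+y_i)^{\lambda_i(b)}$, with nonzero linear maps $\lambda_i:F\to\mathbb F_p$. Every such map is given by the trace, so $\lambda_1(b)=\sum_{i=0}^{k-1}(\beta b)^{p^i}$ for some $\beta\in F^*$. The image of $u$ has no constant term, and by~(\ref{powersum}) its coefficient of $y_1$ is
$$
\sum_{b\in F^*}b^{-1}\lambda_1(b)=-\beta\ne0.
$$
Hence $u,y_2,\ldots,y_r$ span the nilpotent ideal $(y_1,\ldots,y_r)$ modulo its square, and so they generate the algebra. Their $p$-th powers vanish, so the $p^r$ monomials in them with exponents less than $p$ span $F[G/H]$. Since the dimension is $p^r$, these monomials form a basis.
\end{proof}

\begin{defn}
Let $0<a<p$. Put $u_j=u^a$ for odd $j$ and $u_j=u^{p-a}$ for even $j$. A \emph{Smith sequence} of type $a$ and length $n$ in a $G$-space $X$ consists of singular chains $c_j\in C_j(X)$, $j=0,\ldots,n$, such that the coefficients of $c_0$ add up to $1$ and
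$$
\partial c_j=u_jc_{j-1}\qquad(j=1,\ldots,n).
$$
\end{defn}

Two properties are immediate.

\begin{itemize}
\item
A $G$-map takes Smith sequences to Smith sequences.

\item
The chain $u_{n+1}c_n$ is a cycle, since $u_{n+1}u_n=u^p=0$. The sequence can be continued by one more term exactly when this cycle is a boundary.
\end{itemize}

The next lemma is a chain version of the known Borsuk--Ulam theorem for $p$-tori.

\begin{lem}
\label{sphere}
Let $V$ be an $m$-dimensional orthogonal representation of $G$ without nonzero fixed vectors. Then $S(V)$ carries no Smith sequence of length $m$.
\end{lem}

\begin{proof}
Take a $G$-invariant convex polytope in $V$ with the origin in its interior. Let $K$ be the barycentric subdivision of its boundary, identified with $S(V)$ by radial projection. Order the vertices of each simplex of $K$ by the dimensions of the corresponding faces of the polytope. The group $G$ preserves these orderings and fixes no vertex. Hence each simplicial chain group of $K$ is a direct sum of modules $F[G/H]$ with $H\ne G$, and $\ker u_j=\im u_{j-1}$ on it by Lemma~\ref{free}.

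Suppose that $c_0,\ldots,c_m$ is a Smith sequence. We first make it simplicial, by the usual approximation. For a point $y$ of $K$, let $\nu(y)$ be the first of the vertices at which $y$ has its largest barycentric coordinate. This coordinate is at least $1/m$, and $\nu$ commutes with $G$. Barycentric subdivision of singular chains commutes with $\partial$ and $G$ and does not change $c_0$. So we may assume that every barycentric coordinate varies by less than $1/m$ on each singular simplex of the sequence. If $y_0,\ldots,y_j$ are the vertices of such a simplex, then $y_0$ has positive coordinates at $\nu(y_0),\ldots,\nu(y_j)$, so these vertices lie in one simplex of $K$. Replace the singular simplex by the oriented simplex $[\nu(y_0),\ldots,\nu(y_j)]$, which is zero if a vertex repeats. This operation commutes with $\partial$ and $G$, so it gives a Smith sequence of simplicial chains. We denote it again by $c_0,\ldots,c_m$.

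Now $c_m=0$, because $\dim K=m-1$. Starting from $d_{m+1}=d_m=0$, we find simplicial chains $d_j$ such that
$$
c_j=\partial d_{j+1}+u_jd_j\qquad(j=m,m-1,\ldots,0).
$$
Indeed, if this holds for some $j\ge1$, then $u_jc_{j-1}=\partial c_j=u_j\partial d_j$. Thus $c_{j-1}-\partial d_j$ lies in $\ker u_j=\im u_{j-1}$, which provides $d_{j-1}$. In the end $c_0=\partial d_1+u^{p-a}d_0$. The coefficients on the right add up to $0$ and those on the left add up to $1$, a contradiction.
\end{proof}

\section{Reformulations}
\label{reformulations}

We treat the line and the plane together. From now on
\begin{equation}
\label{cases}
\text{either}\quad l=1,\ W=I[G],\qquad\text{or}\quad l=2,\ W=\mathbb R[G],\ q\text{ is odd}.
\end{equation}
Let $T\subset\mathbb R[G]^l$ be the subspace of $G$-fixed vectors. It is spanned by the $l$ copies of $\sum_{g\in G}g$, and $\mathbb R[G]^l=T\oplus I[G]^l$. The two cases of the following statement are Theorems~4 and~5 of~\cite{kv2010}.

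\begin{thm}
\label{general}
Give $W$ any $G$-invariant inner product. Let $x\in S(W)$, let $f:S(W)\to\mathbb R^l$ be continuous with coordinates $f_i$, and let $w\in\mathbb R[G]^l\setminus T$. Then for some $\rho\in SO(W)$
$$
\Phi(\rho):=\Bigl(\sum_{g\in G}f_i(\rho gx)\,g\Bigr)_{i=1}^l\in T+\mathbb Rw.
$$
\end{thm}

The choice $w=e$ gives Theorem~\ref{line}. The choice $w=(0,e)$ gives Theorem~\ref{plane}, with $f_1$ constant even on the whole rotated orbit.

For $q=2$ there is nothing to prove, as $T+\mathbb Rw=\mathbb R[G]$. For $q>2$ the group $G$ acts on $W$ by rotations. Indeed, either its order is odd, or each $g\ne e$ permutes the basis of $\mathbb R[G]$ by an even number $q/2$ of transpositions. So $G$ acts on $SO(W)$ by left multiplication, and Theorem~\ref{general} reduces to the following.

\begin{thm}
\label{onto}
Let $q>2$, let $l$ and $W$ be as in~\textup{(\ref{cases})}, and use the standard inner product, for which $G$ is an orthonormal basis of $\mathbb R[G]$. Then every continuous $G$-map $SO(W)\to S(I[G]^l)$ is surjective.
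\end{thm}

Let us deduce Theorem~\ref{general}. Any invariant inner product on $W$ is expressed through the standard one as $\langle Ay,Az\rangle$, where $A$ is positive definite and commutes with $G$. Replacing $x$, $f$, $\rho$ by $Ax$, $f\circ A^{-1}$, $A\rho A^{-1}$, we may assume that the inner product is standard. Let $\pi:\mathbb R[G]^l\to I[G]^l$ be the projection along $T$, and put $\psi(\rho)=\pi\Phi(\rho^{-1})$. The substitution $g\mapsto hg$ in the sums shows that $\psi(h\rho)=h\psi(\rho)$ for $h\in G$. If $\psi$ has a zero, we are done. Otherwise $\psi/|\psi|$ takes the value $\pi w/|\pi w|$ by Theorem~\ref{onto}, and we are done again.

\section{Weights of chains in the rotation group}
\label{weights}

We keep the assumptions of Theorem~\ref{onto} and put $X=SO(W)$, $m=l(q-1)$. Fix a generator $t$ of $F^*$. The permutation $g_b\mapsto g_{tb}$ induces an orthogonal transformation $s$ of $W$, with $s^{q-1}=1$ and $sg_bs^{-1}=g_{tb}$. Define
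$$
\sigma:X\to X,\qquad\sigma(\rho)=s\rho s^{-1}.
$$

\begin{defn}
A chain $c$ in $X$ has \emph{weight} $r$ if $\sigma c=t^rc$.
\end{defn}

For every chain $c$ we have
$$
\sigma(uc)=\sum_{b\in F^*}b^{-1}g_{tb}\,\sigma c=t\,u\,\sigma c,
$$
so $u$ raises weights by $1$.

\begin{lem}
\label{fill}
Let $z$ be a cycle in $X$ of dimension at most $m-2$ and of weight $r$, where $q-1$ does not divide $r$. Then $z$ is the boundary of a chain of weight $r$.
\end{lem}

\begin{proof}
We claim that $\sigma$ is the identity on $H_j(X)$ for $j\le m-2$. Conjugation by a rotation is homotopic to the identity, since $X$ is path connected. This settles the case $l=2$, where $\dim W$ is odd and one of $\pm s$ is a rotation. It remains to consider $l=1$ and $\det s=-1$. Then $X=SO(m)$, and $\sigma$ is homotopic to conjugation by the reflection in a hyperplane. This conjugation fixes every element of the group $SO(m-1)$ of rotations of the hyperplane. The fibration $SO(m-1)\to SO(m)\to S^{m-1}$ shows that the pair $(SO(m),SO(m-1))$ is $(m-2)$-connected. Hence $H_j(SO(m-1))\to H_j(X)$ is surjective for $j\le m-2$, and the claim follows.

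Thus $\sigma z-z=(t^r-1)z$ is a boundary. Since $t^r\ne1$, we get $z=\partial c$ for some chain $c$. The chain $-\sum_{i=0}^{q-2}t^{-ri}\sigma^ic$ has weight $r$, and its boundary is $-(q-1)z=z$.
\end{proof}

\section{Proof of Theorem~\ref{onto}}
\label{proof}

It suffices to construct a Smith sequence $c_0,\ldots,c_{m-1}$ in $X$. Indeed, suppose that a $G$-map $\phi:X\to S(I[G]^l)$ misses a point. The cycle $\phi(u_mc_{m-1})$ has dimension $m-1>0$ and lies in the contractible complement of this point, so it is a boundary. Then $\phi(c_0),\ldots,\phi(c_{m-1})$ can be continued to a Smith sequence of length $m$ in $S(I[G]^l)$, contrary to Lemma~\ref{sphere}.

Let $c_0$ be the identity rotation; this $0$-chain has weight $0$. We build the sequence term by term, requiring for a sequence of type $a$ that
\begin{equation}
\label{prescribed}
c_{2i}\ \text{ has weight }\ ip,\qquad c_{2i+1}\ \text{ has weight }\ ip+a.
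\end{equation}
Suppose that $c_0,\ldots,c_{j-1}$ are constructed and $1\le j\le m-1$. The cycle $u_jc_{j-1}$ has dimension at most $m-2$, and it has the weight prescribed for $c_j$. So Lemma~\ref{fill} provides $c_j$, unless this weight is divisible by $q-1$.

\medskip
\emph{The case of even $q$.} Here $a=1$ and $m=q-1$. The weight prescribed for $c_j$ is $j$, and $1\le j\le q-2$. So every step is possible.

\medskip
\emph{The case of odd $q$.} Here $j\le2q-3$, so $j=2i$ or $j=2i+1$ with $i\le q-2$. The even steps are always possible, because $i\ge1$ and $p$ is coprime to $q-1$. For the odd steps note that
$$
(ip+a)\,q/p\equiv i+aq/p\pmod{q-1},\qquad 0<i+aq/p<2(q-1).
$$
Hence for type $a$ the only step that can fail is $j=2i+1$ with $i$ equal to
$$
i_a=q-1-aq/p.
$$
Start with type $1$. If we reach $c_{2i_1}$ and have to go further (this happens only for $l=2$), we multiply all the chains of odd dimension constructed so far by $u$. The relations
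$$
\partial(uc_{2i+1})=u^2c_{2i},\qquad\partial c_{2i+2}=u^{p-2}(uc_{2i+1})
$$
show that the result is a Smith sequence of type $2$, of the same length and satisfying~(\ref{prescribed}). Type $2$ is allowed since $p\ge3$. As $i_2<i_1$, the only step that can fail for this type is already behind us, and the construction continues up to $c_{m-1}$.

\medskip
This proves Theorem~\ref{onto}, and with it Theorems~\ref{line}, \ref{plane} and~\ref{general}.\qed

\end{document}
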